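\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Acyc}{Acyc}

\begin{document}

\title{Update orders, acyclic orientations, and phase spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequential dynamical system updates the vertices of a graph one at a time. If its local rules respect the symmetries of the graph, then the number of nonisomorphic phase spaces obtained by varying the update order is at most the number of acyclic orientations up to automorphism. We prove the conjecture that this bound is sharp for every graph. One symmetric rule, using $O(\log n)$ bits at each of the $n$ vertices, attains both this bound and the corresponding bound for periodic orbits. For almost all graphs we attain both bounds with one bit per vertex. We also show that the Nor rule, which acts on independent sets by toggling, fails to attain the first bound on a connected graph with seven vertices.
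\end{abstract}

\maketitle

\section{Introduction}

A \emph{sequential dynamical system} consists of a finite graph $Y$, a finite alphabet $K$, a local rule at each vertex, and an ordering $\pi$ of the vertices. Each vertex holds a letter of $K$. In one round the vertices take turns in the order $\pi$, each computing a new letter from its own letter and the current letters of its neighbors. This defines a map $F_\pi$, whose functional graph is called the \emph{phase space}. A basic problem of the subject~\cite{MR08} is to determine how much the phase space can depend on $\pi$.

Updates at nonadjacent vertices commute, so $F_\pi$ depends only on the acyclic orientation $O_\pi$ that directs each edge toward its later endpoint. If the rules respect $\Aut(Y)$, then isomorphic orientations give isomorphic phase spaces. The number of phase spaces up to isomorphism is therefore at most the number $\bar\alpha(Y)$ of acyclic orientations up to automorphism. This bound comes from the work of Barrett, Mortveit, and Reidys~\cite{BMR01,BMR03,Rei01}, who showed that it is attained for special graphs such as stars. Macauley and Mortveit record its sharpness for general graphs as an open problem in~\cite[\S2.2]{MM09}, and they conjecture a positive answer in~\cite[\S3.2]{MM11}. They also show that converting a source of $O_\pi$ into a sink preserves the periodic part of the phase space. This gives a second bound $\bar\kappa(Y)$, on the number of possible cycle structures.

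Our main result (Theorem~\ref{thm:main}) is that both bounds are attained, simultaneously, on every graph. The same rule is used at all vertices, and it depends only on the multiset of letters in the closed neighborhood. The statement about cycle structures is a finite analogue of the theorem of Eriksson and Eriksson~\cite{EE09} that Coxeter elements are conjugate only when their orientations are related by source-to-sink conversions.

As in~\cite{MM09,MM11}, the alphabet may be any finite set, and ours has size polynomial in the number of vertices. The earliest papers on the subject take $K=\{0,1\}$, and we prove two results in that setting. Theorem~\ref{thm:boolean} shows that both bounds are attained by Boolean rules, not necessarily symmetric, on almost all graphs. Theorem~\ref{thm:nor} rules out the most natural candidate for a Boolean rule that works on all graphs, the Nor rule. We do not decide whether every graph admits a Boolean system attaining $\bar\alpha(Y)$.

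Two familiar devices appear in the proofs. Comparing cyclic clocks at neighboring vertices goes back to Nakamura's work on asynchronous cellular automata~\cite{Nak74}. Running counters of distinct prime periods side by side is a standard way to produce long cycles; see, for example,~\cite{KNTG94}. Here the primes serve as labels, so that the length of a cycle records which local conditions hold along it.

\section{Updating a graph in sequence}

Throughout, $Y$ is a simple graph on $V=[n]=\{1,\dots,n\}$ with $n\ge2$. We write $N[v]$ for the set consisting of $v$ and its neighbors. A \emph{configuration} is an element of $K^V$, and $\Aut(Y)$ acts on configurations by permuting coordinates.

\begin{defn}
A \emph{system} on $Y$ is a family $F=(F_v)_{v\in V}$ of maps $K^V\to K^V$ in which $F_v$ changes only the coordinate $x_v$, replacing it with a function of $(x_u)_{u\in N[v]}$. For an \emph{update order} $\pi=(\pi_1,\dots,\pi_n)$, that is, a permutation of $V$, we set
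\[
F_\pi=F_{\pi_n}\circ\cdots\circ F_{\pi_1}.
\]
The system is \emph{invariant} if $\gamma F_v=F_{\gamma(v)}\gamma$ for all $v\in V$ and $\gamma\in\Aut(Y)$. It is \emph{symmetric} if there is one function $f$ on finite multisets of letters such that every $F_v$ replaces $x_v$ with $f(\{x_u:u\in N[v]\})$. It is \emph{Boolean} if $K=\{0,1\}$.
\end{defn}

Every symmetric system is invariant. Note that a vertex in a symmetric system is not told which of the letters it sees is its own.

\begin{defn}
Two self-maps of finite sets are \emph{dynamically equivalent} if they are conjugate by a bijection, that is, if their phase spaces are isomorphic. They are \emph{cycle equivalent} if their restrictions to their periodic points are dynamically equivalent.
\end{defn}

By the \emph{period} of a periodic point we always mean its least period. The following two Boolean systems will be used in Section~\ref{sec:boolean}.

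\begin{ex}\label{ex:edge}
On an edge $uv$, take the rules $x_u\leftarrow0$ and $x_v\leftarrow x_u$. For either order, the only periodic point is the fixed point $(0,0)$. It has four preimages if $u$ is updated first, and two if $v$ is updated first.
\end{ex}

\begin{ex}\label{ex:triangle}
On a triangle $uvw$, take the rules $x_v\leftarrow x_u$, $x_w\leftarrow x_v$, and $x_u\leftarrow x_w$. The orders $(u,v,w)$ and $(w,v,u)$ send $(x_u,x_v,x_w)$ to $(x_w,x_w,x_w)$ and $(x_v,x_u,x_v)$, respectively. The rules are unchanged by rotating the triangle. Hence all periods are $1$ or $2$, and period $2$ occurs if and only if the update order is a cyclic shift of $(w,v,u)$.
\end{ex}

\section{Acyclic orientations}

Let $\Acyc(Y)$ be the set of acyclic orientations of $Y$. An update order $\pi$ determines $O_\pi\in\Acyc(Y)$, in which an edge $uv$ is directed $u\to v$ when $u$ precedes $v$. Every acyclic orientation arises in this way.

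\begin{defn}
A \emph{click} reverses all edges at a source of an acyclic orientation. Clicks generate an equivalence relation $\sim$ on $\Acyc(Y)$, called \emph{toric equivalence}. We write $\alpha(Y)$ for the number of acyclic orientations and $\kappa(Y)$ for the number of toric equivalence classes. The numbers of $\Aut(Y)$-orbits on these two sets are $\bar\alpha(Y)$ and $\bar\kappa(Y)$.
\end{defn}

The upper bounds come from the following known facts; see \cite[\S\S2--3]{MM09}.

\begin{prop}\label{prop:upper}
Let $F$ be a system on $Y$, and let $\pi$ and $\sigma$ be update orders.
\begin{enumerate}
\item If $O_\sigma=O_\pi$, then $F_\sigma=F_\pi$.
\item If $F$ is invariant and $\gamma O_\sigma=O_\pi$ for some $\gamma\in\Aut(Y)$, then $F_\sigma$ and $F_\pi$ are dynamically equivalent.
\item If $O_\sigma\sim O_\pi$, then $F_\sigma$ and $F_\pi$ are cycle equivalent.
\end{enumerate}
\end{prop}

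Thus the maps $F_\pi$ fall into at most $\alpha(Y)$ dynamical equivalence classes and at most $\kappa(Y)$ cycle equivalence classes. For invariant systems these bounds improve to $\bar\alpha(Y)$ and $\bar\kappa(Y)$.

\begin{rem}
It is also stated in \cite[\S3]{MM09} that reversing the update order of a Boolean system preserves its cycle structure. This would roughly halve the bound $\kappa(Y)$. The argument given there assumes that each $F_v$ is a bijection, and Example~\ref{ex:triangle} shows that the statement can fail without that assumption. So there is no conflict with Theorem~\ref{thm:boolean} below.
\end{rem}

For $O\in\Acyc(Y)$ and adjacent vertices $u,v$, put $e_O(u,v)=1$ if $u\to v$ in $O$, and $e_O(u,v)=0$ otherwise. For a cycle $C$ of $Y$ with a chosen direction of travel, let $\nu_C(O)$ be the sum of $e_O$ along $C$. Since $O$ is acyclic,
\begin{equation}\label{eq:range}
1\le\nu_C(O)\le n-1.
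\end{equation}
The next criterion is due to Pretzel~\cite{Pre86}. We include its short proof.

\begin{lem}\label{lem:pretzel}
We have $O\sim O'$ if and only if $\nu_C(O)=\nu_C(O')$ for every cycle $C$.
\end{lem}

\begin{proof}
A click at a vertex of $C$ reverses one forward edge and one backward edge of $C$, so it preserves $\nu_C$.

Conversely, suppose that $e_O-e_{O'}$ sums to zero around every cycle. This function is antisymmetric, so there is $h\colon V\to\ZZ_{\ge0}$ with
\[
e_O(u,v)-e_{O'}(u,v)=h(v)-h(u)
\]
on all edges. We induct on $\sum_v h(v)$. If $h=0$, then $O=O'$. Otherwise, let $S$ be the set on which $h$ is largest. An edge $uv$ with $u\notin S$ and $v\in S$ has $h(v)-h(u)>0$, so it is directed $v\to u$ in $O'$. Hence a source $v$ of the restriction of $O'$ to $S$ is a source of $O'$. Clicking $O'$ at $v$ preserves the displayed equation if we lower $h(v)$ by one. The induction hypothesis now applies.
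\end{proof}

\section{Sharpness}

We can now state the main theorem.

\begin{thm}\label{thm:main}
There is a function $q(n)=O(n^5\log n)$ with the following property. For every graph $Y$ on $n$ vertices and every finite alphabet with at least $q(n)$ letters, there is a symmetric system $F$ on $Y$ such that, for all update orders $\pi$ and $\sigma$:
\begin{enumerate}
\item $F_\pi$ and $F_\sigma$ are dynamically equivalent if and only if $\gamma O_\sigma=O_\pi$ for some $\gamma\in\Aut(Y)$;
\item $F_\pi$ and $F_\sigma$ are cycle equivalent if and only if $\gamma O_\sigma\sim O_\pi$ for some $\gamma\in\Aut(Y)$.
\end{enumerate}
In particular, $F$ attains both $\bar\alpha(Y)$ and $\bar\kappa(Y)$.
\end{thm}

\begin{ex}
The $4$-cycle $C$ has $14$ acyclic orientations. They form three orbits under $\Aut(C)$, of sizes $8$, $4$, and $2$. The three toric classes are given by $\nu_C=1,2,3$, and a reflection exchanges the first and last. The system of Theorem~\ref{thm:main} therefore has three phase spaces up to isomorphism, and these have two different cycle structures.
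\end{ex}

If we give up invariance, a small change to the construction attains the other two bounds.

\begin{cor}\label{cor:labeled}
For every graph $Y$ on $n$ vertices, there is a system over $q(n)$ letters that attains both $\alpha(Y)$ and $\kappa(Y)$.
\end{cor}

\begin{rem}
No fixed alphabet suffices in Corollary~\ref{cor:labeled}. Let $|K|=q$, and let $Y$ be a disjoint union of more than $q^{3q^3}$ triangles. In any system on $Y$, two of the triangles carry the same three rules. Update these two triangles in opposite cyclic orders. Exchanging their orders gives a dynamically equivalent map, but by Lemma~\ref{lem:pretzel} it changes the toric class. So neither $\alpha(Y)$ nor $\kappa(Y)$ is attained.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}

The idea is to let a configuration propose a copy of $Y$ together with an ordering of its vertices. Clocks allow the proposal to survive only if it lies in the correct toric class, and the period then records the proposal. One further bit per vertex distinguishes the orientations within a toric class.

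Index the first $n^2$ primes as $p(y,i)$, where $y\in V$ and $i\in[n]$.

\begin{defn}
A \emph{live letter} is a quadruple $(y,i,t,b)$ with
\[
y\in V,\qquad i\in[n],\qquad t\in\ZZ/\bigl(n\,p(y,i)\bigr)\ZZ,\qquad b\in\{0,1\}.
\]
We call these entries its \emph{name}, \emph{rank}, \emph{clock}, and \emph{flag}.
\end{defn}

Set $q(n)=1+2n\sum_{y,i}p(y,i)$. Each of the primes is $O(n^2\log n)$, so $q(n)=O(n^5\log n)$. We may regard any alphabet with at least $q(n)$ letters as containing all the live letters. Its remaining letters are \emph{dead}, and we single out one of them as $\bot$. A vertex is live or dead according to its letter. Any two clocks can be compared modulo $n$.

\begin{defn}
Let $M$ be a multiset of letters. An element $(y,i,t,b)$ of $M$ is a \emph{leader} of $M$ if all elements of $M$ are live, their names are the vertices of $N[y]$ with each occurring exactly once, and every other element $(y',i',t',b')$ of $M$ satisfies one of the following:
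\begin{enumerate}
\item[(L1)] $i'<i$, \ $t'\equiv t+1\pmod n$, \ and $b'=0$;
\item[(L2)] $i'>i$ \ and \ $t'\equiv t\pmod n$.
\end{enumerate}
\end{defn}

A multiset has at most one leader. Indeed, two leaders would have different ranks, say $i'<i$. The leader of rank $i$ would give $t'\equiv t+1$ and the other would give $t\equiv t'$, which is impossible for $n\ge2$. We may therefore define
\[
f(M)=\begin{cases}(y,i,t+1,0)&\text{if $M$ has leader $(y,i,t,b)$},\\ \bot&\text{if $M$ has no leader}.\end{cases}
\]
Let $F$ be the symmetric system given by $f$.

Since $v\in N[v]$, a dead vertex stays dead. Fix an update order $\sigma$, and call a configuration \emph{persistent} if none of its live vertices ever dies under iteration of $F_\sigma$. Every periodic point is persistent. If all vertices of a periodic point are live, then each of its preimages is persistent as well, and has only live vertices.

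Our first lemma says that in a persistent configuration each vertex identifies its own letter correctly.

\begin{lem}\label{lem:own}
Along the trajectory of a persistent configuration, whenever a live vertex $v$ is updated, the leader of the letters on $N[v]$ is the letter at $v$.
\end{lem}

\begin{proof}
There is a leader, because $v$ survives. Suppose that it is the letter at a neighbor $u\ne v$. Then $u$ is live, so it was live initially and never dies. After $v$ is updated, $u$ and $v$ have the same name. The next update of $u$ comes before the next update of $v$. At that moment a name is repeated on $N[u]$, so there is no leader and $u$ dies. This is a contradiction.
\end{proof}

Thus one round, applied to a persistent configuration, preserves the name and rank of each live vertex, advances its clock by one, and sets its flag to $0$. We draw two conclusions.
\begin{enumerate}
\item[(P1)] A periodic point with no live vertex has period $1$. Any other periodic point has period $n\prod p(y,i)$, where the product is over the distinct name--rank pairs at its live vertices.
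\item[(P2)] If all vertices of a periodic point $x$ are live, then every preimage of $x$ is among the $2^n$ configurations obtained from $x$ by subtracting $1$ from every clock and choosing the flags arbitrarily.
\end{enumerate}

For an update order $\pi$, let $r_\pi(y)$ be the position of $y$ in $\pi$, and put
\[
L_\pi=n\prod_{y\in V}p\bigl(y,r_\pi(y)\bigr).
\]

\begin{lem}\label{lem:exists}
The map $F_\pi$ has a point of period $L_\pi$ with exactly $2^n$ preimages.
\end{lem}

\begin{proof}
Give each vertex $v$ the name $v$ and the rank $r_\pi(v)$. Let all clocks be the residues of one integer $t$, and choose the flags arbitrarily. We claim that in the next round each vertex leads its closed neighborhood when its turn comes. By induction along $\pi$, the neighbors of smaller rank then have clock $t+1$ and flag $0$, while those of larger rank still have clock $t$. This proves the claim.

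Hence the round replaces $t$ with $t+1$ and clears all flags. The configuration with $t=0$ and all flags $0$ is therefore periodic. Its period is $L_\pi$ by (P1), and all $2^n$ configurations in (P2) are preimages of it.
\end{proof}

\begin{lem}\label{lem:decode}
Suppose that $F_\sigma$ has a point $x$ of period $L_\pi$. Then there is $\gamma\in\Aut(Y)$ with $\gamma O_\sigma\sim O_\pi$. If $x$ has $2^n$ preimages, then $\gamma O_\sigma=O_\pi$.
\end{lem}

\begin{proof}
By (P1) and unique factorization, each of the $n$ pairs $(y,r_\pi(y))$ occurs at a live vertex of $x$. There are only $n$ vertices, so all of them are live and each pair occurs once. Let $\gamma(v)$ be the name at $v$. Then $\gamma$ is a permutation of $V$, and the rank at $v$ is $r_\pi(\gamma(v))$. Lemma~\ref{lem:own} gives $\gamma(N[v])=N[\gamma(v)]$ for all $v$, so $\gamma\in\Aut(Y)$. The orientation $O=\gamma^{-1}O_\pi$ directs every edge from its smaller rank to its larger rank.

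Let $t_v$ be the clock at $v$ in $x$, and let $u\to v$ be an edge of $O$. When $v$ is updated in the first round, its clock is $t_v$ and the clock at $u$ is $t_u+e_{O_\sigma}(u,v)$. By Lemma~\ref{lem:own} and (L1), the latter is congruent to $t_v+1$ modulo $n$. As $e_O(u,v)=1$, we obtain
\begin{equation}\label{eq:clock}
e_{O_\sigma}(u,v)-e_O(u,v)\equiv t_v-t_u\pmod n.
\end{equation}
Both sides change sign when $u$ and $v$ are exchanged, so \eqref{eq:clock} holds for every ordered pair of adjacent vertices. Around a cycle $C$ the right side telescopes, giving $\nu_C(O_\sigma)\equiv\nu_C(O)\pmod n$. By \eqref{eq:range} these two numbers are equal. Lemma~\ref{lem:pretzel} now gives $O_\sigma\sim O$, and hence $\gamma O_\sigma\sim O_\pi$.

Suppose in addition that $x$ has $2^n$ preimages. By (P2), one of them has every flag equal to $1$. Run one round from this persistent configuration, and again let $u\to v$ be an edge of $O$. When $v$ is updated, (L1) requires the flag at $u$ to be $0$, so $u$ has already been updated. Thus $u\to v$ in $O_\sigma$ as well, and $O_\sigma=O$.
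\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ``if'' directions follow from Proposition~\ref{prop:upper}. Conversely, consider the point supplied by Lemma~\ref{lem:exists}. A cycle equivalence carries it to a point of period $L_\pi$ for $F_\sigma$, and a dynamical equivalence also preserves its number of preimages. Both ``only if'' directions therefore follow from Lemma~\ref{lem:decode}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:labeled}]
Change the rule at each vertex $v$ so that it outputs $\bot$ unless the letter at $v$ is live with name $v$, in which case it acts as before. The proofs of the three lemmas still apply, and in Lemma~\ref{lem:decode} the automorphism $\gamma$ is now the identity.
\end{proof}

\section{Boolean systems}\label{sec:boolean}

In this section we show that two letters suffice when small sets of vertices have enough common neighbors. Logarithms are to base $2$, and we put
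\[
k=\lceil2\log\log n\rceil,\qquad r=\lceil3\log n\rceil.
\]

\begin{defn}
The graph $Y$ is \emph{rich} if every set of at most $2k$ vertices has at least $(\log n)^2$ common neighbors.
\end{defn}

\begin{thm}\label{thm:boolean}
For all sufficiently large $n$, every rich graph on $n$ vertices has a Boolean system $F$ such that, for all update orders $\pi$ and $\sigma$:
\begin{enumerate}
\item $F_\pi$ and $F_\sigma$ are dynamically equivalent if and only if $O_\pi=O_\sigma$;
\item $F_\pi$ and $F_\sigma$ are cycle equivalent if and only if $O_\pi\sim O_\sigma$.
\end{enumerate}
\end{thm}

For instance, a large complete graph has a Boolean system with $n!$ nonisomorphic phase spaces and $(n-1)!$ cycle structures.

\begin{cor}
Almost every graph $Y$ has an invariant Boolean system that attains both $\bar\alpha(Y)$ and $\bar\kappa(Y)$.
\end{cor}

\begin{proof}
Choose $Y$ uniformly at random among the graphs on $[n]$. For large $n$, the number of common neighbors of a fixed set of at most $2k$ vertices is binomial with mean at least $(n-2k)4^{-k}\ge\sqrt n$. By Chernoff's inequality, it is less than $(\log n)^2$ with probability at most $e^{-\sqrt n/8}$. There are at most $(n+1)^{2k}$ such sets, so $Y$ is rich with probability tending to $1$. Also $\Aut(Y)$ is trivial with probability tending to $1$~\cite{ER63}, and in that case every system is invariant.
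\end{proof}

The proof of Theorem~\ref{thm:boolean} needs counters whose periods do not depend on the update order. We build them from toggles in the sense of Striker~\cite{Str18}.

\begin{lem}\label{lem:counter}
Let $Q$ be a clique with $k$ vertices, and let $2\le p\le2^k$. There is a Boolean system on $Q$ which, for every update order, acts as a $p$-cycle and fixes all remaining configurations.
\end{lem}

\begin{proof}
Choose a subtree $T$ of the cube $\{0,1\}^Q$ with $p$ vertices. The update at $v\in Q$ flips coordinate $v$ if the resulting configuration also lies in $T$ and is joined to the current one by an edge of $T$. Otherwise it does nothing. This toggle is the product of the disjoint transpositions given by the edges of $T$ in direction $v$. So any update order multiplies together, once each, the transpositions given by all the edges of $T$. Since $T$ is a tree, each successive factor merges two cycles, and the product is a $p$-cycle. (This last fact is classical; see D\'enes~\cite{Den59}.)
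\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
The ``if'' directions follow from Proposition~\ref{prop:upper}. We construct $F$, describe its phase space, and then recover the orientation.

\smallskip\noindent\emph{Tests and modules.}
Call each edge and each triangle of $Y$ a \emph{test}. There are at most $n^3$ tests. Since $2^k\ge(\log n)^2$, the prime number theorem gives at least $2r$ odd primes below $2^k$ when $n$ is large. As $\binom{2r}{r}\ge2^r\ge n^3$, we can assign to the tests $g$ pairwise distinct $r$-element sets $P_g$ of these primes. Let $\Pi_g$ be the product of the elements of $P_g$.

A \emph{module} $m$ is a clique $Q_m$ of $Y$ together with a Boolean system on $Q_m$. Each test $g$ receives $r+1$ modules. Its \emph{main module} is the edge or triangle $g$ itself, with the system of Example~\ref{ex:edge} or Example~\ref{ex:triangle} for some fixed labeling of its vertices. For each $p\in P_g$ it also receives a $k$-clique with the counter of Lemma~\ref{lem:counter}. Because $Y$ is rich and $rk+3=o((\log n)^2)$, we can choose these cliques greedily so that the $r+1$ cliques of $g$ are pairwise disjoint. Let $A_g$ be their union.

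For a module $m$ of $g$, let $R_m$ be the set of common neighbors of $Q_m$ that lie outside $A_g$. If $m$ and $m'$ belong to different tests, then
\[
|R_m\cap R_{m'}|\ge(\log n)^2-2(rk+3)\ge\tfrac12(\log n)^2.
\]
Choose a word $c_g\in\{0,1\}^V$ for each test, independently and uniformly. For large $n$ we have
\[
\bigl(n^3(r+1)\bigr)^2\,2^{-(\log n)^2/2}<1.
\]
By the union bound, we can fix the words so that $c_g$ and $c_{g'}$ differ somewhere on $R_m\cap R_{m'}$ whenever $m$ and $m'$ are modules of distinct tests $g$ and $g'$.

\smallskip\noindent\emph{The system.}
Say that a module $m$ of $g$ is \emph{active} at a configuration $x$ if $x$ agrees with $c_g$ on $R_m$. Modules of different tests are never active together. Hence each vertex lies in the clique of at most one active module. Define $F_v$ to apply that module's rule at $v$ if there is such a module, and to do nothing otherwise. This rule is local, because $Q_m\cup R_m\subseteq N[v]$ whenever $v\in Q_m$.

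Suppose that some module of $g$ is active at $x$. Changing coordinates in $A_g$ does not affect which modules of $g$ are active. In particular one of them remains active, so all modules of other tests remain inactive. Define the \emph{sector} of $x$ to be the set of configurations that agree with $x$ outside the cliques of its active modules. By what we just observed, the active modules are the same throughout a sector. A configuration with no active module is a fixed point and forms a sector by itself.

The sectors partition $\{0,1\}^V$, and every $F_v$ maps each sector into itself. On a sector, $F_\pi$ is the direct product of the maps of the active modules, each updated in the order induced by $\pi$. In the sector of $c_g$, all modules of $g$ are active.

\smallskip\noindent\emph{Reading the tests.}
In a sector whose active modules belong to $g'$, every period divides $2\Pi_{g'}$. The sets $P_g$ are distinct and have the same size, so a period divisible by $\Pi_g$ can occur only in a sector belonging to $g$. The counters are bijections, so in such a sector only the main module can give a point more than one preimage. Examples~\ref{ex:edge} and~\ref{ex:triangle} now yield the following.
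\begin{itemize}
\item For an edge $g=uv$, the map $F_\pi$ has a point of period $\Pi_g$ with four preimages if and only if $u$ precedes $v$ in $\pi$.
\item For a triangle $g=uvw$, the map $F_\pi$ has a point of period $2\Pi_g$ if and only if $\pi$ lists these three vertices in a cyclic shift of $(w,v,u)$.
\end{itemize}
The first statement proves (1).

For (2), suppose that $F_\pi$ and $F_\sigma$ are cycle equivalent. By the second statement, $\pi$ and $\sigma$ induce the same cyclic order on each triangle. Equivalently, the antisymmetric function $\theta=e_{O_\pi}-e_{O_\sigma}$ sums to zero around each triangle. Consider a closed walk of length at least $3$ that begins $v_0,v_1,v_2,v_3$, and let $z$ be a common neighbor of these vertices. The triangles $zv_0v_1$, $zv_1v_2$, and $zv_2v_3$ show that replacing this initial segment with $v_0,z,v_3$ does not change the sum of $\theta$. The replacement shortens the walk, and a closed walk of length $2$ has sum zero. Hence $\theta$ sums to zero around every cycle, and $O_\pi\sim O_\sigma$ by Lemma~\ref{lem:pretzel}.
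\end{proof}

\section{Independent sets and the Nor rule}

The \emph{Nor system} is the symmetric Boolean system in which $v$ takes the value $1$ exactly when all letters on $N[v]$ are $0$. On every graph it gives $\alpha(Y)$ different maps $F_\pi$ (see \cite[\S2.1]{MM09}), which makes it the natural candidate for attaining $\bar\alpha(Y)$. In this section we show that it can fail to do so.

\begin{thm}\label{thm:nor}
For each $d\ge2$, there is a connected graph on $d(d+5)/2$ vertices with $d!$ pairwise nonisomorphic acyclic orientations whose Nor maps are all dynamically equivalent.
\end{thm}

We identify a Boolean configuration with its set of $1$'s. The image of a Nor map consists of independent sets, since of two adjacent vertices the later one receives $0$ whenever the earlier one receives $1$. On an independent set, $F_v$ removes $v$ if it is present, and otherwise adds $v$ if the result is independent. This is the toggle on independent sets studied in~\cite{EFG16}, and it is an involution. So $F_\pi$ permutes the independent sets, which are exactly its periodic points; compare~\cite{Rei01}.

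Every other configuration is mapped directly to an independent set. It follows that two Nor maps are dynamically equivalent if there is a bijection between their independent sets that intertwines the maps and preserves numbers of preimages. To extend such a bijection, match the non-independent preimages of corresponding sets arbitrarily.

Let $N^+[v]$ consist of $v$ and its out-neighbors in $O_\pi$. For an independent set $I$, put $W_I=V\setminus\bigcup_{v\in I}N^+[v]$.

\begin{lem}\label{lem:preimages}
The preimages of $I$ under the Nor map $F_\pi$ are the sets $X\subseteq W_I$ that meet $N^+[v]$ for every $v\in W_I$.
\end{lem}

\begin{proof}
By induction along $\pi$, we have $F_\pi(X)=I$ if and only if the following holds for each $v$: the vertex $v$ lies in $I$ exactly when it has no in-neighbor in $I$ and $X\cap N^+[v]=\varnothing$. For $v\in I$, this says that $X$ avoids $N^+[v]$. For an out-neighbor of a vertex of $I$, it holds automatically. For $v\in W_I$, it says that $X$ meets $N^+[v]$.
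\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nor}]
Take vertices $a_1,\dots,a_d$ and $b_1,\dots,b_d$, together with disjoint sets $U_1,\dots,U_d$ with $|U_i|=i$. For all $i$ and $j$ and all $u\in U_i$, include the directed edges
\[
a_i\to b_i,\qquad a_i\to u,\qquad b_j\to u.
\]
Finally, make $\{b_1,\dots,b_d\}$ a clique. The underlying graph $Y$ is connected and has $d(d+5)/2$ vertices. Each linear order $s$ of the clique gives an acyclic orientation $O_s$. We realize it by updating the $a_i$, then the $b_j$ in the order $s$, and then the sets $U_i$.

The sources of $O_s$ are the $a_i$, and $a_i$ has out-degree $i+1$. The only out-neighbor of $a_i$ that is not a sink is $b_i$. Therefore an isomorphism from $O_s$ to $O_{s'}$ fixes every $a_i$ and every $b_i$, which forces $s=s'$.

Call an independent set $I$ \emph{uniform} if each $I\cap U_i$ is empty or equal to $U_i$, and \emph{mixed} otherwise. We treat the two kinds separately.

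Suppose that $I$ is uniform. Let $Y^0$ be the graph obtained by shrinking each $U_i$ to one vertex. The vertices of $U_i$ are pairwise nonadjacent and have the same neighbors. So the Nor map preserves uniform sets and acts on them as the Nor map of $Y^0$. The set $W_I$ contains either all or none of each $U_i$. In the first case every preimage of $I$ contains $U_i$, by Lemma~\ref{lem:preimages}, because the vertices of $U_i$ are sinks. Thus $I$ has the same number of preimages as the corresponding set in $Y^0$. On $Y^0$, permuting the indices $1,\dots,d$ carries any of the orientations $O_s$ to any other. For any $s$ and $s'$, this gives a bijection of the uniform sets that intertwines the two Nor maps and preserves numbers of preimages.

Now suppose that $I$ is mixed, say $\varnothing\ne I\cap U_i\ne U_i$. Then $I$ contains neither $a_i$ nor any $b_j$, and none of these vertices can be added in the next round. That round replaces $I\cap U_i$ with its complement in $U_i$. Hence the image of $I$ is mixed and does not depend on $s$. Since $I$ contains no $b_j$, the set $W_I$ does not depend on $s$ either. It contains the sinks in $U_i\setminus I$, which therefore lie in every preimage of $I$. These sinks are out-neighbors of every $b_j$, so the conditions of Lemma~\ref{lem:preimages} at the $b_j$ follow from those at the sinks. The conditions at all other vertices do not involve $s$. Thus $I$ has the same preimages for every $s$.

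Combining the bijection on uniform sets with the identity on mixed sets shows that all $d!$ Nor maps are dynamically equivalent.
\end{proof}

Taking $d=2$ gives a connected graph with seven vertices and twelve edges on which the Nor system does not attain $\bar\alpha(Y)$.

\end{document}
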